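\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Automorphisms of large order]
{Finite $p$-groups with $p$-automorphisms of large order have large cyclic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A problem of Ya.~G.~Berkovich asks whether there is a function $f$ such that every group of order $p^m$ with $m>f(k)$ which admits an automorphism of order $p^{m-k}$ has a cyclic subgroup of index $p^k$. The groups admitting such an automorphism are known for $k\leq 2$. We answer the question affirmatively for all $k$, and we find the best possible bound for every prime. Exceptions exist precisely when $k+2\leq m\leq 2k+1$ if $p=2$, and precisely when $k+2\leq m\leq k+1+\lfloor (k+1)/p\rfloor$ if $p$ is odd. Equivalently, the least order of a group of exponent dividing $p^e$ with an automorphism of order $p^{e+1}$ is $2^{2e+1}$ for $p=2$ and $p^{(p+1)e}$ for $p>2$. We also obtain a sharp bound for the order of a $p$-automorphism $\alpha$ of a finite $p$-group $G$ in terms of the order and the exponent of $[G,\alpha]$.
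\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a group of order $p^m$ having an automorphism of order $p^{m-k}$. These groups were classified by V.~G.~Berkovich \cite{VB} for $k=1$, and Bagi\'nski and Malinowska \cite{BM} gave a complete description for $k=2$. Ya.~G.~Berkovich asked whether, for arbitrary $k$, the group $G$ must contain a cyclic subgroup of index $p^k$ as soon as $m$ exceeds some function of $k$ (Problem 15.32 of \cite{Kbook}). In other words, the question is whether a $p$-automorphism whose order is close to $|G|$ can have order greater than the exponent of $G$. A related comparison is due to Guerboussa \cite{Gu}: a group $A$ of automorphisms has the same exponent as $[G,A]$ provided that $A$ fixes the elements of order dividing $p$ (dividing $4$ if $p=2$) in a suitable subgroup of $G$. In Berkovich's problem nothing is assumed about the action.

We show that $G$ has a cyclic subgroup of index $p^k$ whenever $m>f_p(k)$, where
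\begin{equation}\label{f}
f_p(k)=\begin{cases}
2k+1 & \text{if } p=2,\\[2pt]
k+1+\left\lfloor \frac{k+1}{p}\right\rfloor & \text{if } p>2,
\end{cases}
\end{equation}
and that there are exceptions for every $m$ with $k+2\leq m\leq f_p(k)$. In particular the function $2k+1$ works for all primes, and for $k\geq1$ it cannot be lowered.

In Section 2, we construct a series in the derived subgroup of a finite $p$-group by means of an operator which is close to taking $p$-th powers and which commutes with taking commutators.

In Section 3, we use this series to bound the order of a $p$-automorphism $\alpha$ in terms of $[G,\alpha]$. This is enough for $p=2$. We then prepare two lemmas for odd primes.

The exact bounds are proved in Section 4.

The letter $p$ always stands for a prime. For a group $H$ we write $Z(H)$ for the center, $H'$ for the derived subgroup, $\gamma_c(H)$ for the terms of the lower central series, and $\mho_i(H)=\gen{x^{p^i}\mid x\in H}$. Our conventions are $[x,y]=x^{-1}x^y$, $[x,{}_0y]=x$ and $[x,{}_{a+1}y]=[[x,{}_ay],y]$, and similarly for subgroups and in Lie algebras. We often use the following consequence of nilpotency: if $X$ and $Y$ are normal subgroups of a finite $p$-group $\Gamma$ and $X\leq Y[X,\Gamma]$, then $X\leq Y$.

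\section{\bf A Series in the Derived Subgroup}
Our tool for computing powers is the Hall--Petrescu formula.

\begin{lem}[Satz III.9.4 of \cite{H}]\label{HP}
Let $F$ be the free group on $x,y$. There are elements $c_s\in\gamma_s(F)$ such that
$$x^qy^q=(xy)^q\,c_2^{\binom q2}c_3^{\binom q3}\cdots c_q^{\binom qq}$$
for all positive integers $q$.
\end{lem}

If $p^r\leq s<p^{r+1}$ and $r\leq i$, then $p^{i-r}$ divides $\binom{p^i}{s}$. Hence in any group $H=\gen{x,y}$ we have
\begin{equation}\label{hp}
(xy)^{p^i}\equiv x^{p^i}y^{p^i} \mod \mho_i(\gamma_2(H))\prod_{r=1}^{i}\mho_{i-r}(\gamma_{p^r}(H)).
\end{equation}

In the rest of this section $\Gamma$ is a finite $p$-group, $N=\Gamma'$, and $w$ is an integer with $p\leq w\leq 2p-2$. We shall use $w=p$ and, for odd $p$, also $w=p+1$. For a normal subgroup $M$ of $\Gamma$ contained in $N$, put
$$T(M)=[M,\Gamma]\qquad\text{and}\qquad D(M)=\mho_1(M)\,[M,{}_w\Gamma].$$
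Both operators preserve inclusions. The three subgroups lemma gives $[M,N]\leq T^2(M)$, and so
\begin{equation}\label{two}
\gamma_c(\gen{x,y})\leq T^{2c-2}(M)\qquad (x\in N,\ y\in M,\ c\geq2).
\end{equation}
Since $2p-2\geq w$, it follows from \eqref{hp} that
\begin{equation}\label{lin}
(xy)^p\equiv x^py^p \mod \mho_1(T^2(M))\,T^w(M)\qquad (x\in N,\ y\in M).
\end{equation}

The next lemma is a variant of the congruences between powers of commutator subgroups and commutators of power subgroups given by Fern\'andez-Alcober, Gonz\'alez-S\'anchez and Jaikin-Zapirain \cite{FGJ}. As $M\leq\Gamma'$, the error term can be absorbed in $D$.

\begin{lem}\label{comm}
If $M\leq N$ is normal in $\Gamma$, then $TD(M)=DT(M)$.
\end{lem}
\begin{proof}
We use induction on $|M|$ and may assume $M\neq1$. Both sides contain $T^{w+1}(M)$. Put $R=\mho_1(T^3(M))\,T^{w+1}(M)$. Let $x\in M$ and $t\in\Gamma$. Since $(x^p)^t=(x[x,t])^p$, the congruence \eqref{lin} for the subgroup $T(M)$ gives
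\begin{equation}\label{swap}
[x^p,t]\equiv[x,t]^p \mod R .
\end{equation}
As $R\leq DT(M)$, we obtain $[\mho_1(M),\Gamma]\leq DT(M)$, whence $TD(M)\leq DT(M)$.

By \eqref{lin}, the $p$-th power map on $T(M)$ is a homomorphism modulo $R$. By \eqref{swap}, it sends the generators $[x,t]$ of $T(M)$ into $TD(M)R$. Therefore
$$DT(M)\leq TD(M)\,DT^3(M).$$
The induction hypothesis, applied to $T^2(M)$ and $T(M)$, gives $DT^3(M)=T^2DT(M)\leq[DT(M),\Gamma]$. Hence $DT(M)\leq TD(M)$.
\end{proof}

For $i,a\geq0$ we set
$$N_i=D^i(N)\qquad\text{and}\qquad N_{i,a}=[N_i,{}_a\Gamma].$$
Thus $N_{0,a}=\gamma_{a+2}(\Gamma)$, and $D(N_{i,a})=N_{i+1,a}$ by Lemma \ref{comm}. In particular
\begin{equation}\label{shift}
\mho_s(N_{i,a})\leq N_{i+s,a}\qquad\text{and}\qquad N_{i,a+ws}\leq N_{i+s,a}\qquad(s\geq0).
\end{equation}
These two inclusions will be used constantly.

\begin{lem}\label{gap}
\begin{enumerate}
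\item $N_i=\mho_i(N)\,N_{i-1,w}$ for all $i\geq1$.
\item If $N_{l,a}\leq N_{l+1}$ for some $l\geq 0$ and $a<w$, then $N_{i,a}\leq N_{i+1}=\mho_{i+1}(N)$ for all $i\geq l$.
\item If $|N_l:N_{l+1}|\leq p^a$, then $N_{l,a}\leq N_{l+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The right side lies in $N_i$ by \eqref{shift}, and for $i=1$ equality is the definition of $N_1$. Assume equality for $i$ and let $X=\mho_{i+1}(N)\,N_{i,w}\,[N_{i+1},\Gamma]$. By \eqref{lin} and \eqref{shift}, the $p$-th power map on $N_i$ is a homomorphism modulo $X$. The group $N_i$ is generated by $N_{i-1,w}$ and the elements $x^{p^i}$ with $x\in N$, and the $p$-th powers of all these elements lie in $X$. So $N_{i+1}=\mho_1(N_i)N_{i,w}\leq X$, and therefore $N_{i+1}\leq\mho_{i+1}(N)N_{i,w}$.

(2) Applying $D^{i-l}$ to the hypothesis gives $N_{i,a}\leq N_{i+1}$. Since $a<w$, we get $N_{i,w}\leq[N_{i+1},\Gamma]$, and (1) yields $N_{i+1}=\mho_{i+1}(N)$.

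(3) The series $N_{l,b}N_{l+1}$, $b\geq0$, decreases strictly until it reaches $N_{l+1}$.
\end{proof}

\section{\bf The order of a $p$-automorphism}
We keep the notation $\Gamma$, $N$, $w$, $N_i$, $N_{i,a}$ of Section 2, and $e$ denotes a positive integer. Note that
\begin{equation}\label{one}
\gamma_c(\gen{t,n})\leq N_{0,c-1}\qquad(t\in\Gamma,\ n\in N,\ c\geq2).
\end{equation}

\begin{lem}\label{central}
Suppose that $\mho_e(N)=1$ and that $N_{l,p-1}\leq N_{l+1}$ for some $l<e$. Then $\mho_e(\Gamma)\leq Z(\Gamma)$.
\end{lem}
\begin{proof}
By Lemma \ref{gap}(2), $N_{e-1,p-1}\leq N_e=1$. Let $t,u\in\Gamma$, $n=[t,u]$ and $H=\gen{t,n}$. For $1\leq r\leq e$ we have
$$p^r-p\geq p(p-1)(r-1)\geq w(r-1),$$
so \eqref{one} and \eqref{shift} give
$$\mho_{e-r}(\gamma_{p^r}(H))\leq N_{e-r,\,p^r-1}\leq N_{e-1,\,p-1}=1.$$
Also $\mho_e(\gamma_2(H))=1$ and $n^{p^e}=1$. Now \eqref{hp} shows that $(t^{p^e})^u=(tn)^{p^e}=t^{p^e}$.
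\end{proof}

\begin{thm}\label{bound}
Let $\alpha$ be an automorphism of $p$-power order of a finite $p$-group $G$. If $[G,\alpha]$ has exponent dividing $p^e$ and order less than $p^{pe}$, then $\alpha^{p^e}=1$.
\end{thm}
\begin{proof}
Let $g\in G$, let $\Gamma=\gen{g,\alpha}\leq G\rtimes\gen{\alpha}$, and take $w=p$. Then $N=\Gamma'\leq[G,\alpha]$, so $\mho_e(N)=1$ and $|N_l:N_{l+1}|\leq p^{p-1}$ for some $l<e$. By Lemmas \ref{gap}(3) and \ref{central}, $\alpha^{p^e}$ commutes with $g$.
\end{proof}

The first of the following examples shows that Theorem \ref{bound} is sharp for all $p$ and $e$.

\begin{exa}\label{ex}
(1) Let $G=\gen g\times\gen{a_1}\times\cdots\times\gen{a_p}$, with every factor of order $p^e$. Let $\alpha$ permute $a_1,\dots,a_p$ cyclically and send $g$ to $ga_1$. Then $\alpha^p$ fixes each $a_i$ and sends $g$ to $ga_1\cdots a_p$. So $\alpha$ has order $p^{e+1}$, while $G$ has exponent $p^e$, $|G|=p^{(p+1)e}$ and $|[G,\alpha]|=p^{pe}$.

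(2) Let $G=(\gen{a_1}\times\gen{a_2})\rtimes\gen g$, where $a_1,a_2$ have order $2^e$ and $g$ is an involution inverting both. All elements outside $\gen{a_1,a_2}$ are involutions, so $G$ has exponent $2^e$ and order $2^{2e+1}$. There is an automorphism $\alpha$ which interchanges $a_1$ and $a_2$ and sends $g$ to $ga_1$. Its square fixes $a_1,a_2$ and sends $g$ to $ga_1a_2$. Hence $\alpha$ has order $2^{e+1}$.
\end{exa}

For odd $p$ we need to look more closely at the factors $N_i/N_{i+1}$. Put
$$U_{i,a}=N_{i,a}N_{i+1}\qquad\text{and}\qquad V_{i,a}=U_{i,a}/U_{i,a+1}.$$
The $V_{i,a}$ are elementary abelian central factors of $\Gamma$, which we write additively, and $|N_i:N_{i+1}|=\prod_a|V_{i,a}|$. If $V_{i,a}=0$, then $N_{i,a}\leq N_{i+1}$. Commutation with $t\in\Gamma$ induces homomorphisms $[\,\cdot\,,t]:V_{i,a}\to V_{i,a+1}$.

\begin{lem}\label{power}
Let $p$ be odd and $w=p+1$. Suppose that $h\geq1$ and $N_{h-1,p}\leq N_h$. Then for $0\leq i\leq h$ and $a\geq 0$ the map $x\mapsto x^{p^{h-i}}$ induces a homomorphism
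$$\pi_{i,h}:V_{i,a}\to V_{h,a}.$$
These homomorphisms commute with $[\,\cdot\,,t]$ for every $t\in\Gamma$, and $\pi_{h-1,h}$ is onto.
\end{lem}
\begin{proof}
The hypothesis gives $N_{h-1,a+w}\leq N_{h,a+1}$ for all $a$. Let $s=h-i$, $x\in N$, $y\in N_{i,a}$ and $H=\gen{x,y}$. By \eqref{two} and \eqref{shift}, $\mho_s(\gamma_2(H))\leq N_{h,a+2}$. For $1\leq r\leq s$ we have $2(p^r-1)\geq wr$, and so
$$\mho_{s-r}(\gamma_{p^r}(H))\leq N_{h-r,\,a+2(p^r-1)}\leq N_{h-1,\,a+w}\leq N_{h,a+1}.$$
Thus \eqref{hp} becomes
\begin{equation}\label{hom}
(xy)^{p^s}\equiv x^{p^s}y^{p^s}\mod N_{h,a+1}\qquad(x\in N,\ y\in N_{i,a}).
\end{equation}
The $p^s$-th power map takes $N_{i,a}$, $N_{i,a+1}$ and $N_{i+1}$ into $N_{h,a}$, $N_{h,a+1}$ and $N_{h+1}$, respectively. Together with \eqref{hom}, this shows that $\pi_{i,h}$ is a well defined homomorphism. For $y\in N_{i,a}$, apply \eqref{hom} with $a+1$ in place of $a$ to the product $y^t=y[y,t]$. We get $[y^{p^s},t]\equiv[y,t]^{p^s}$ modulo $N_{h,a+2}$, so $\pi_{i,h}$ commutes with $[\,\cdot\,,t]$. Finally,
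$$N_{h,a}=D(N_{h-1,a})\leq\mho_1(N_{h-1,a})\,N_{h,a+1},$$
which means that $\pi_{h-1,h}$ is onto.
\end{proof}

The last lemma of this section is a well known fact on Lie algebras of maximal class, going back to Blackburn \cite{Bl} and Vergne \cite{V}. We include a proof of the form that we need.

\begin{lem}\label{lie}
Let $p$ be odd and let $\mathcal M=\bigoplus_{b\geq1}\mathcal M_b$ be a graded Lie algebra over $\mathbb F_p$. Let $A,Y\in\mathcal M_1$, and suppose that for $2\leq b\leq p+1$ the element $y_b=[Y,{}_{b-1}A]$ is non-zero and spans $\mathcal M_b$. Then there is $c\in\mathbb F_p$ such that $[y_b,Y]=c\,y_{b+1}$ for $2\leq b\leq p$.
\end{lem}
\begin{proof}
Define $c$ by $[y_2,Y]=cy_3$ and put $y_1=Y-cA$. Then $[y_1,A]=y_2$ and $[y_1,y_2]=0$. It suffices to prove, by induction on $r\leq p+1$, that $[y_a,y_b]=0$ whenever $a+b=r$. This holds for $r\leq3$, so let $r\geq4$. We use the identity
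\begin{equation}\label{leib}
[[y_a,y_b],A]=[y_{a+1},y_b]+[y_a,y_{b+1}].
\end{equation}
For $a+b=r-1$ its left side vanishes. Hence there is a scalar $\lambda$ with $[y_a,y_{r-a}]=(-1)^{a-1}\lambda y_r$ for $1\leq a<r$. If $r$ is even, the value $a=r/2$ gives $\lambda=0$.

Let $r=2s+1$. Then $r\leq p$, and we may write $[y_a,y_{r+1-a}]=\mu_ay_{r+1}$. By \eqref{leib}, $\mu_a+\mu_{a+1}=(-1)^{a-1}\lambda$. Since $\mu_{s+1}=0$, it follows that $\mu_1=s\lambda$. As $y_1$ commutes with $y_2$ and $y_{r-2}$,
$$0=[y_1,[y_2,y_{r-2}]]=-\lambda[y_1,y_r]=-s\lambda^2y_{r+1}.$$
Since $0<s<p$, again $\lambda=0$.
\end{proof}

\section{\bf $p$-Groups with an Automorphism of Order $p^{m-k}$}
By Example \ref{ex}, both bounds of the following theorem are attained for every $e$.

\begin{thm}\label{least}
Let $e\geq1$ and let $G$ be a group of order $p^m$ and of exponent dividing $p^e$. Suppose that $G$ has an automorphism $\alpha$ of order $p^{e+1}$. Then $m\geq2e+1$ if $p=2$, and $m\geq(p+1)e$ if $p$ is odd.
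\end{thm}
\begin{proof}
Choose $g\in G$ which is moved by $\alpha^{p^e}$. Let $\Gamma=\gen{g,\alpha}\leq G\rtimes\gen\alpha$ and $N=\Gamma'$. Then $\gen gN\leq G$, so $\mho_e(N)=1$. As $\Gamma$ is not cyclic, $g\notin N$. Write $|\gen gN:N|=p^j$; thus
$$j\geq1\qquad\text{and}\qquad |N|\leq p^{m-j}.$$
We take $w=2$ if $p=2$ and $w=p+1$ if $p$ is odd. Since $\alpha^{p^e}\notin Z(\Gamma)$, Lemma \ref{central} shows that $N_{i,p-1}\not\leq N_{i+1}$ for every $i<e$. Hence
\begin{equation}\label{wide}
V_{i,a}\neq0\qquad(0\leq i<e,\ 0\leq a<p),
\end{equation}
and in particular $|N_i:N_{i+1}|\geq p^p$ for $i<e$.

\textbf{Case a.} Let $p=2$. Then $|N|\geq2^{2e}$, and so $m\geq2e+j\geq2e+1$.

\textbf{Case b.} Let $p$ be odd, and assume that $m<(p+1)e$. We fix the notation
$$x_b=[g,{}_{b-1}\alpha]\quad(b\geq2),\qquad n=x_2,\qquad E=N_{e-1},\qquad E_a=N_{e-1,a}.$$
We shall show in step (3) that $n^{p^{e-1}}\notin E_1$. The other steps allow us to compute $(g^\alpha)^{p^{e-1}}$ modulo $E_1$ and to reach the opposite conclusion.

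\medskip
1) \; There is an integer $l$ with $0\leq l\leq e-1-j$ such that, for $l\leq i<e$, we have $N_{i,p}\leq N_{i+1}$ and the maps $\pi_{i,e-1}:V_{i,a}\to V_{e-1,a}$, $0\leq a<p$, are isomorphisms of groups of order $p$. Moreover $e\geq2$, $N_e=E_p=1$, and
\begin{equation}\label{cross}
N_{e-2,p}\leq E,\qquad N_{e-2,w}\leq E_1 .
\end{equation}

Indeed, the $e$ indices $|N_i:N_{i+1}|$, $i<e$, are all at least $p^p$, and their product is at most $p^{(p+1)e-1-j}$. So at least $j+1$ of them are equal to $p^p$. Let $l$ be the first value of $i$ for which this happens. Then $l\leq e-1-j\leq e-2$. By Lemma \ref{gap}, $N_{i,p}\leq N_{i+1}$ for $i\geq l$ and $N_e=\mho_e(N)=1$. This gives $E_p=1$ and \eqref{cross}. By \eqref{wide}, $|V_{l,a}|=p$ for $a<p$. By Lemma \ref{power}, $\pi_{h-1,h}$ is onto for $l<h<e$, and by \eqref{wide} its image is non-zero for $a<p$. The claim follows.

\medskip
2) \; $g^{p^{e-1}}\in E$.

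Indeed, $g^{p^j}\in N$, so $g^{p^{e-1}}\in N_{e-1-j}\leq N_l$. If this element is not in $E$, it represents a non-zero element of some $V_{i,a}$ with $l\leq i\leq e-2$ and $a<p$. By (1), its $p^{e-1-i}$-th power is then non-trivial, whereas $g^{p^e}=1$.

\medskip
By \eqref{cross}, Lemma \ref{power} applies with $h=e-1$. So for $b\geq2$ the $p^{e-1}$-th power map induces a homomorphism
$$\varphi_b:\gamma_b(\Gamma)\to V_{e-1,b-2}=E_{b-2}/E_{b-1},$$
which vanishes on $\gamma_{b+1}(\Gamma)$ and satisfies $\varphi_{b+1}([x,t])=[\varphi_b(x),t]$.

\medskip
3) \; $\varphi_b(x_b)\neq0$ for $2\leq b\leq p+1$, and $\varphi_{p+1}([n,{}_{p-1}g])=0$.

To see this, put $q=p^e$ and evaluate the identity of Lemma \ref{HP} at $x=t\in\Gamma$ and $y=u\in N$. Let $2\leq s\leq q$ and $p^r\leq s<p^{r+1}$. By \eqref{one} and \eqref{shift}, the factor $c_s(t,u)^{\binom qs}$ lies in $N_{e-r,s-1}$. This subgroup is trivial for $r=0$. For $r\geq1$ and $s\neq p$ we have $s-1\geq p+w(r-1)$, so it lies in $E_p=1$. As $u^q=1$, there remains
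$$t^q=(tu)^q\,c_p(t,u)^{\binom qp}.$$
A commutator of weight $p$ in $t,u$ with two or more entries $u$ lies in $\gamma_{p+2}(\Gamma)$, and so does $\gamma_{p+1}(\gen{t,u})$. Hence, modulo $\gamma_{p+2}(\Gamma)$, the element $c_p(t,u)$ is a power of $[u,{}_{p-1}t]$, with an exponent depending only on the word $c_p$. Since $p^{e-1}$ divides $\binom qp$ and $E_p=1$, there is an integer $\kappa$, independent of $t$ and $u$, such that
$$(tu)^q=t^q\iff\kappa\,\varphi_{p+1}([u,{}_{p-1}t])=0.$$

Now $\alpha n^{-1}=\alpha^g$ and $(\alpha^g)^q\neq\alpha^q$. Taking $t=\alpha$ and $u=n^{-1}$, we see that $p\nmid\kappa$ and $\varphi_{p+1}(x_{p+1})\neq0$. Since $\varphi_{b+1}(x_{b+1})=[\varphi_b(x_b),\alpha]$, the first assertion follows. For the second, take $t=g$ and $u=n$, and use $(gn)^q=1=g^q$.

\medskip
Let $\mathcal L=\bigoplus_b\gamma_b(\Gamma)/\gamma_{b+1}(\Gamma)\otimes\mathbb F_p$ be the graded Lie algebra of $\Gamma$ over $\mathbb F_p$. It is generated by the images $A$ and $Y$ of $\alpha$ and $g$ in $\mathcal L_1$.

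\medskip
4) \; The map $[\,\cdot\,,g]:V_{i,a}\to V_{i,a+1}$ is zero for $i\in\{e-2,e-1\}$ and $0\leq a\leq p-2$.

Indeed, the $\varphi_b$ define linear maps on the components $\mathcal L_b$, $b\geq2$. The sum of their kernels is stable under brackets with $A$ and $Y$, so it is an ideal. By (1) and (3), the quotient $\mathcal M$ satisfies the hypotheses of Lemma \ref{lie}. With $c$ as in that lemma, (3) gives
$$0=[y_2,{}_{p-1}Y]=c^{p-1}y_{p+1}.$$
So $c=0$, which is the claim for $i=e-1$. The isomorphisms $\pi_{e-2,e-1}$ transfer it to $i=e-2$.

\medskip
We now join the last two layers into one central series. Put
$$Q_a=U_{e-2,a}\quad(0\leq a<p),\qquad Q_{p+a}=E_a\quad(a\geq0).$$
By \eqref{cross}, $[Q_a,\Gamma]\leq Q_{a+1}$ for all $a$.

\medskip
5) \; $[Q_{p-1},\gen gN]\leq E_1$.

As $[Q_{p-1},N]\leq Q_{p+1}=E_1$, we only have to consider $g$. By the three subgroups lemma and the Hall--Witt identity, commutation makes $\bigoplus_aQ_a/Q_{a+1}$ a graded right $\mathcal L$-module. For $0\leq a<p$, let $v_a\in Q_a/Q_{a+1}$ be the class of $x_{a+2}^{p^{e-2}}$, and let $v_{p+a}=\varphi_{a+2}(x_{a+2})$. Then $\pi_{e-2,e-1}(v_a)=v_{p+a}$. By (1), (3) and (4), the elements $v_0,\dots,v_{2p-1}$ form a basis of the module, and
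$$v_aA=v_{a+1},\qquad v_aY=0\qquad(0\leq a\leq2p-2,\ a\neq p-1).$$
Write $v_{p-1}Y=\lambda v_p$. We have to show that $\lambda=0$.

Let $b=(p+3)/2$. The element $x_b$ commutes with its own power $x_b^{p^{e-2}}$, which represents $v_{b-2}$. The class of $x_b$ in $\mathcal L_b$ is $[Y,{}_{b-1}A]$. Therefore
$$0=v_{b-2}[Y,{}_{b-1}A]=\sum_{s=0}^{b-1}(-1)^s\binom{b-1}{s}v_{b-2}A^sYA^{b-1-s}.$$
The element $v_{b-2}A^s$ has degree $b-2+s\leq p$, and it is annihilated by $Y$ unless this degree is $p-1$, that is, unless $s=b-2$. So the sum equals $\pm(b-1)\lambda v_{p+1}$. Since $b-1=(p+1)/2$ is prime to $p$, we get $\lambda=0$.

\medskip
6) \; Let $H=\gen{g,n}$. Then $\mho_{e-2}(\gamma_p(H))\leq E_1$.

Put $d=p^{e-2}$. Here and below we use that $p^r-1\geq wr$ for $r\geq2$. Let $x\in\gamma_{p-1}(H)$ and $y\in\gamma_p(H)$. By \eqref{one}, $x\in\gamma_p(\Gamma)$ and $y\in\gamma_{p+1}(\Gamma)$. So $K=\gen{x,y}$ satisfies $\gamma_c(K)\leq\gamma_{cp+1}(\Gamma)=N_{0,cp-1}$ for $c\geq2$. By \eqref{shift} and \eqref{cross},
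\begin{align*}
\mho_{e-2}(\gamma_2(K))&\leq N_{e-2,\,2p-1}\leq E_1,\\
\mho_{e-2-r}(\gamma_{p^r}(K))&\leq N_{e-2-r,\,p^{r+1}-1}\leq N_{e-2,w}\leq E_1\qquad(1\leq r\leq e-2).
\end{align*}
Thus \eqref{hp} gives
\begin{equation}\label{last}
(xy)^d\equiv x^dy^d\mod E_1 .
\end{equation}

Modulo $\gamma_{p+1}(\Gamma)$, the group $\gamma_{p-1}(H)$ is generated by $[n,{}_{p-2}g]$. So $\varphi_p(x)=0$ by (4). Now $x^d\in Q_{p-2}$, and the isomorphism $\pi_{e-2,e-1}$ sends its class to $\varphi_p(x)$. Hence $x^d\in Q_{p-1}$. For $t\in H$, take $y=[x,t]$ in \eqref{last}. Using (5) we obtain
$$[x,t]^d\equiv[x^d,t]\equiv1\mod E_1 .$$
These commutators generate $\gamma_p(H)$, and by \eqref{last} the $d$-th power map on $\gamma_p(H)$ is a homomorphism modulo $E_1$. This proves (6).

\medskip
Finally we apply \eqref{hp} to $(gn)^{p^{e-1}}$. By \eqref{one} and \eqref{shift}, $\mho_{e-1}(\gamma_2(H))\leq E_1$. The factor with $r=1$ lies in $E_1$ by (6). For $2\leq r\leq e-1$,
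$$\mho_{e-1-r}(\gamma_{p^r}(H))\leq N_{e-1-r,\,p^r-1}\leq N_{e-2,w}\leq E_1 .$$
Since $g^\alpha=gn$, it follows that
$$(g^{p^{e-1}})^\alpha\equiv g^{p^{e-1}}n^{p^{e-1}}\mod E_1 .$$
By (2), the left side is congruent to $g^{p^{e-1}}$. So $n^{p^{e-1}}\in E_1$, that is, $\varphi_2(x_2)=0$. This contradicts (3) and finishes Case b.
\end{proof}

We can now answer Berkovich's question. Recall that $f_p$ is defined in \eqref{f}.

\begin{thm}\label{main}
Let $m>k\geq0$. There exists a group of order $p^m$ which has an automorphism of order $p^{m-k}$ and no cyclic subgroup of index $p^k$ if and only if
$$k+2\leq m\leq f_p(k).$$
In particular, for every prime $p$, a group of order $p^m$ with $m>2k+1$ which has an automorphism of order $p^{m-k}$ contains a cyclic subgroup of index $p^k$.
\end{thm}
\begin{proof}
Put $e=m-k-1$. A group of order $p^m$ has no cyclic subgroup of index $p^k$ exactly when its exponent divides $p^e$. As $m\geq1$, this forces $e\geq1$, that is, $m\geq k+2$.

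Let $e\geq1$. If a group as in the statement exists, then Theorem \ref{least} gives $m\geq2e+1$ for $p=2$ and $m\geq(p+1)e$ for odd $p$. Conversely, suppose that the relevant inequality holds. Take the direct product of the group of Example \ref{ex}(2), respectively Example \ref{ex}(1), with an elementary abelian group of the appropriate order, and let $\alpha$ act trivially on the second factor. This gives a group of order $p^m$ and exponent $p^e$ with an automorphism of order $p^{e+1}=p^{m-k}$.

Since $m=k+1+e$, the two inequalities are equivalent to $e\leq k$ and to $pe\leq k+1$, respectively. In both cases this says that $m\leq f_p(k)$. The last assertion follows because $f_p(k)\leq2k+1$.
\end{proof}

\end{document}
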